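\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
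\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\title[Primitive ideals of the Cartan centralizer]
{Dense weight modules and primitive ideals of the Cartan centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simple weight modules over a complex semisimple Lie algebra $\g$ are governed by the centralizer of a Cartan subalgebra in $\U(\g)$. The theorems of Fernando and Mathieu describe the primitive ideals of finite codimension of this centralizer. In this paper we classify all its primitive ideals. The annihilator of a weight space of a dense simple module turns out to depend only on the weight and on the annihilator of the module. For $\g$ simple, every pair formed by a weight and a primitive ideal of infinite codimension occurs, with exceptions only for the minimal orbit in types $A$ and $C$. We also compute the Gelfand--Kirillov dimensions and prove the Dixmier--Moeglin equivalence.
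\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a semisimple Lie algebra with Cartan subalgebra $\h$, and let $\U_0$ be the centralizer of $\h$ in the enveloping algebra $\U(\g)$. Since the work of Lemire \cite{Le} it has been known that a simple weight $\g$-module is determined by any one of its nonzero weight spaces, viewed as a $\U_0$-module, and that every simple $\U_0$-module arises in this way. When the weight spaces are finite dimensional the theory is complete. Fernando \cite{Fe} reduced it to cuspidal modules over Levi subalgebras and proved that these exist only in types $A$ and $C$. Mathieu \cite{Ma} then classified them.

Much less is known for infinite multiplicities. Dimitrov, Mathieu and Penkov \cite{DMP}, following work of Cylke, Futorny and Ovsienko, showed that every simple weight module is obtained by parabolic induction from a \emph{dense} module, that is, one whose weights fill a coset of the root lattice. Special families of such modules are well understood, notably Gelfand--Tsetlin modules in type $A$ (e.g. \cite{FGR,We}), but a list of all of them is not expected. For $\U(\g)$ itself, Dixmier's answer to this difficulty was to classify simple modules up to their annihilators, a programme carried out by Duflo, Joseph, Barbasch, Vogan and others (see \cite{Di,Ja}). The annihilator in $\U(\g)$ is too coarse for weight modules: it does not even distinguish two simple Verma modules with the same central character. The annihilator in $\U_0$ of a weight space does, and it is a complete invariant when the multiplicities are finite. This leads to the following question.

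\medskip
{\bf Problem:} What are the primitive ideals of $\U_0$?
\medskip

The results of Fernando and Mathieu give those of finite codimension. Musson and Van den Bergh \cite{MV} solved the analogous problem for torus invariants in a Weyl algebra, which accounts for certain quotients of $\U_0$ in types $A$ and $C$. We know of no earlier description of the primitive ideals of infinite codimension for general $\g$.

We solve the problem for every $\g$, in terms of the known primitive spectra of Levi subalgebras and Mathieu's list. There are two main points. The first is uniqueness: the annihilator of a weight space of a dense simple module $M$ is determined by the weight and by $P=\Ann M$ (Theorem \ref{thmA}). The second is existence: if $\g$ is simple and the nilpotent orbit attached to $P$ has dimension greater than $2\rk\g$, then $P$ is the annihilator of a dense simple module supported on any prescribed coset (Theorem \ref{thmB}). Thus Fernando's restriction on the type and Mathieu's singular cosets both disappear for these orbits. For such $P$ the quantum Hamiltonian reduction of $\U(\g)/P$ by $\h$ has a unique minimal prime, at every value of the parameter (Theorem \ref{thmC}). The proofs use Mathieu's localization at commuting root vectors and an extension of Fernando's dichotomy for roots.

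Section 2 collects what we need about weight modules. In Section 3 we attach an ideal of $\U_0$ to a primitive ideal and a weight. Section 4 contains Theorems A, B and C and the classification (Theorem \ref{class}). In Section 5 we deduce the Dixmier--Moeglin equivalence and compute Goldie ranks in the dense case. An appendix works out an example in type $A_2$.

\medskip
{\bf Conventions:} The ground field is $\C$ and $\N=\{0,1,2,\dots\}$. A weight module is any module on which $\h$ acts diagonalizably; its weight spaces may be infinite dimensional. All parabolic and Levi subalgebras contain $\h$. We write $\Dim$ for the Gelfand--Kirillov dimension.

\section{Weight modules}

Let $\g$ be semisimple of rank $n$, with root system $\R$ and root lattice $Q$. For $\alpha\in\R$ we fix an $\mathfrak{sl}_2$-triple $(X_{-\alpha},H_\alpha,X_\alpha)$. If $\theta$ is a subset of a basis of $\R$, we denote by $\langle\theta\rangle$, $W_\theta$ and $\fl_\theta$ the corresponding root subsystem, Weyl group and Levi subalgebra. For a Levi subalgebra $\fl$ we put $\fl'=[\fl,\fl]$ and denote its root lattice by $Q_\fl$. For $\mu\in\h^*$ let $\fm_\mu$ be the corresponding maximal ideal of $S(\h)$.

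The algebra $\U=\U(\g)$ is graded by weights, $\U=\bigoplus_{\gamma\in Q}\U_\gamma$. Since $\ad X_\alpha$ is locally nilpotent, for $u\in\U$ and $k\in\N$ we have
\begin{equation}\label{ore}
X_\alpha^m u\in\U X_\alpha^k\quad\text{and}\quad uX_\alpha^m\in X_\alpha^k\,\U\qquad\text{for all large }m.
\end{equation}

\subsection{Some known results}

By Hilbert's finiteness theorem, $\gr\U_0=S(\g)^\h$ is a finitely generated commutative algebra, and each $\gr\U_\gamma$ is a finitely generated module over it. Hence $\U_0$ is noetherian and $\U_\gamma$ is a finitely generated $\U_0$-module on both sides. Moreover $\Dim$ is exact on finitely generated $\U_0$-modules, and for a quotient algebra of $\U_0$ it is the growth rate of the standard filtration \cite[Ch.~6]{KL}. As $\U_0$ has countable dimension, it satisfies the Nullstellensatz \cite[\S 9.1]{MR}. In particular, central elements act by scalars on simple modules and every prime ideal is an intersection of primitive ideals.

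\begin{prop}[Lemire \cite{Le}, see also {\cite[\S 9.1]{Di}}]\label{lemire}
The map $M\mapsto M_\mu$ is a bijection between the isomorphism classes of simple weight modules with $M_\mu\neq0$ and those of simple $\U_0$-modules killed by $\fm_\mu$.
\end{prop}

\begin{theo}[see \cite{Du,Ja,Jo85}]\label{prim}
\hfill
\begin{enumerate}
\item Every primitive ideal of $\U$ is the annihilator of a simple highest weight module. Only finitely many have a given central character.
\item The associated variety of a primitive ideal $P$ is the closure of a nilpotent orbit $\Or_P\subset\g^*\cong\g$, and $\Dim\U/P=\dim\Or_P$. If $P\subsetneq P'$ are primitive, then $\dim\Or_{P'}<\dim\Or_P$.
\end{enumerate}
\end{theo}

By (1), a primitive ideal $P$ is determined by its intersections $P\cap\U(\fs)$, where $\fs$ runs over the simple ideals of $\g$, and these are arbitrary primitive ideals. If $\g$ is simple, a nonzero nilpotent orbit has dimension at least $2n$. Equality holds only for the minimal orbit in types $A$ and $C$.

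\begin{defi}
A simple weight module is \emph{dense} if its support is a full coset of the root lattice. It is \emph{cuspidal} if its weight spaces are finite dimensional and all root vectors act on it injectively.
\end{defi}

The cuspidal modules are classified in \cite{Ma}.

\subsection{Annihilators of weight spaces}

For a simple weight module $M$ and $\mu\in\h^*$ we put
$$J_\mu(M)=\{u\in\U : uM_\mu=0\},\qquad I_\mu(M)=J_\mu(M)\cap\U_0 .$$
The first is a $Q$-graded left ideal of $\U$. By Proposition \ref{lemire}, the primitive ideals of $\U_0$ are the $I_\mu(M)$ with $\mu\in\Supp M$. For such $\mu$, the weight module $\U/J_\mu(M)$ has the same annihilator as $M$.

\begin{lemm}\label{move}
Let $\mu\in\Supp M$, $\nu\in\mu+Q$ and $u\in\U_\gamma$. Then $uM_\nu=0$ if and only if $\U_{\mu-\nu-\gamma}\,u\,\U_{\nu-\mu}\subset I_\mu(M)$.
\end{lemm}
\begin{proof}
Since $M$ is simple, $M_\nu=\U_{\nu-\mu}M_\mu$, and a vector of weight $\nu+\gamma$ which is killed by $\U_{\mu-\nu-\gamma}$ is zero.
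\end{proof}

\begin{defi}
Two simple weight modules $M$ and $M'$ are \emph{equivalent} if $J_\nu(M)=J_\nu(M')$ for all $\nu\in\h^*$.
\end{defi}

Equivalent modules have the same support and the same annihilator. By Lemma \ref{move}, it suffices that $I_\mu(M)=I_\mu(M')$ for one $\mu\in\Supp M$. So the primitive ideals of $\U_0$ correspond bijectively to the pairs formed by an equivalence class and a point of its support.

\begin{lemm}\label{dM}
The number $d(M)=\Dim\U_0/I_\mu(M)$ does not depend on $\mu\in\Supp M$.
\end{lemm}
\begin{proof}
Let $\mu,\nu\in\Supp M$. The image of $\U_{\nu-\mu}$ in $\U/J_\mu(M)$ is a bimodule over $\U_0/I_\nu(M)$ and $\U_0/I_\mu(M)$. It is finitely generated on both sides, and faithful on both sides by the two facts used in the previous proof. Now apply \cite[5.3 and 5.4]{KL}.
\end{proof}

\subsection{Finite and infinite roots}

Let $M$ be a simple weight module. We call a root $\alpha$ \emph{finite} for $M$ if each weight space of $M$ is killed by some power of $X_\alpha$, and \emph{infinite} otherwise. We denote by $\R^\infty$ the set of infinite roots. An infinite root may act locally nilpotently on $M$. Fernando's dichotomy is restored on the module $\U/J_\mu(M)$, as part (2) of the next lemma shows.

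\begin{lemm}\label{roots}
Let $\mu\in\Supp M$ and $\alpha\in\R$.
\begin{enumerate}
\item If $X_\alpha^kM_\mu=0$ for some $k$, then $\alpha$ is finite. In particular, $\Supp M+\R^\infty\subset\Supp M$.
\item If $\alpha$ is infinite, then $X_\alpha$ acts injectively on $\U/J_\mu(M)$.
\item If $\alpha$ is finite, then $\mu+m\alpha\notin\Supp M$ for all large $m$. Hence $M$ is dense if and only if $\R^\infty=\R$.
\item If $M$ is dense, $u\in\U$ and $uX_\alpha M_{\mu-\alpha}=0$, then $uM_\mu=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We have $M_\nu=\sum_iu_iM_\mu$, where the $u_i$ are finitely many generators of the right $\U_0$-module $\U_{\nu-\mu}$. Now use \eqref{ore}.

(2) Let $u\in\U_\gamma$ satisfy $X_\alpha uM_\mu=0$ and $uM_\mu\ne0$. The set $T$ of all $a\in\U_0$ such that $aM_\mu$ is killed by a power of $X_\alpha$ is a right ideal. It contains $\U_{-\gamma}u$ by \eqref{ore}, so $TM_\mu=M_\mu$. As $T$ is finitely generated, a power of $X_\alpha$ kills $M_\mu$. This contradicts (1).

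(3) Otherwise there are arbitrarily large $m$ for which some nonzero $v\in M_{\mu+m\alpha}$ is killed by $X_\alpha$. Then
$$X_\alpha^mX_{-\alpha}^mv=m!\prod_{j=1}^{m}\bigl(\mu(H_\alpha)+m+j\bigr)\,v .$$
For large $m$ the right side is nonzero, while the left side lies in $X_\alpha^mM_\mu=0$.

(4) We may assume $u\in\U_\gamma$. The subspaces $V_k=X_\alpha^kM_{\mu-k\alpha}$ of $M_\mu$ form a decreasing sequence, and they are nonzero by (1) and (3). Let $T$ be the set of all $a\in\U_0$ which kill some $V_k$. It is a left ideal, and a right ideal by \eqref{ore}. Being finitely generated as a left ideal, it kills one of the $V_k$. The vectors of $M_\mu$ killed by $T$ thus form a nonzero $\U_0$-submodule, so $TM_\mu=0$. Since $\U_{-\gamma}u\subset T$, we get $uM_\mu=0$.
\end{proof}

\subsection{Parabolic induction}

Let $\fp=\fl\oplus\fn$ be a parabolic subalgebra and $N$ a simple weight $\fl$-module. We denote by $L(\fp,N)$ the simple quotient of $\U\otimes_{\U(\fp)}N$.

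Let $\eta=\lambda+Q_\fl$ be a coset in $\h^*$. Choose a basis $\Phi$ of $\R$ for which the roots of $\fn$ are positive, let $\R^-$ be the set of negative roots, and write $\fl=\fl_\Psi$ with $\Psi\subset\Phi$. We put
$$\theta(\fp,\eta)=\{\beta\in\Phi\setminus\Psi : \beta\perp\Psi,\ \lambda(H_\beta)\in\N\}.$$
Write $\theta$ for this set, and let $\Lambda$ be the set of weights of the finite dimensional simple $\fl_\theta$-module with highest weight $\lambda$. We put
$$\Supp(\fp,\eta)=\Lambda+Q_\fl+\N\,(\R^-\setminus\langle\theta\rangle).$$
Neither set depends on the choice of $\lambda$ or $\Phi$. The next proposition is essentially contained in \cite{DMP}, and in \cite{Fe,Ma} for finite multiplicities. Lemma \ref{roots} gives a short proof of the form that we need.

\begin{prop}\label{ind}
Let $M$ be a simple weight module.
\begin{enumerate}
\item We have $M\cong L(\fp,N)$ for some $\fp=\fl\oplus\fn$ and some dense simple $\fl$-module $N$.
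\item Given such a pair, put $\eta=\Supp N$ and $\theta=\theta(\fp,\eta)$. Then $\R^\infty=\langle\Psi\rangle\cup(\R^-\setminus\langle\theta\rangle)$ and $\Supp M=\Supp(\fp,\eta)$.
\item The set of parabolic subalgebras that occur in (1) depends only on $\R^\infty$, and it equals $\{w\fp : w\in W_\theta\}$. The module attached to $w\fp$ has support $w\eta$ and is isomorphic to $N$ over $\fl'$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\mu\in\Supp M$ and take a PBW basis in which the root vectors of the finite roots stand to the right of the others. Only finitely many ordered monomials in these root vectors are nonzero on $M_\mu$. Hence $\Supp M$ is a finite union of translates of $\N\R^\infty$.

Let $\mathcal C\subset\mathbb R\otimes Q$ be the convex cone generated by $\R^\infty$. Put $\mathcal L=\mathcal C\cap-\mathcal C$; this subspace is spanned by roots. A root in $\mathcal C$ has a positive multiple in $\N\R^\infty$, so $\R\cap\mathcal C=\R^\infty$ by Lemma \ref{roots}.

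Suppose that $\beta$ and $-\beta$ are both finite. Then the operator $\tau_\beta=e^{X_\beta}e^{-X_{-\beta}}e^{X_\beta}$ is defined on $M$, and so the reflection $s_\beta$ preserves $\R^\infty$, $\mathcal C$ and $\mathcal L$. As $\beta\notin\mathcal L$, it follows that $\beta\perp\mathcal L$.

(1) Let $\Omega$ be the set of real linear forms which vanish on $\mathcal L$ and are negative on $\R^\infty\setminus\mathcal L$. It is a nonempty open convex subset of $\mathcal L^\perp$, and the roots outside $\mathcal L$ cut it into chambers. A form $\varphi$ in a chamber defines a parabolic subalgebra $\fp=\fl\oplus\fn$, where $\fl$ has roots $\R\cap\mathcal L$. The function $\nu\mapsto\varphi(\nu-\mu)$ attains a maximum on $\Supp M$. Let $N$ be the sum of the weight spaces where it does. This is an $\fl$-module killed by $\fn$. Since $M$ is simple, $N$ is simple and $M\cong L(\fp,N)$. All roots of $\fl$ are infinite, so $N$ is dense.

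Conversely, let $M\cong L(\fp,N)$ with $N$ dense. By Lemma \ref{roots} the roots of $\fl$ are infinite and those of $\fn$ are finite. A linear form defining $\fp$ is therefore nonpositive on $\mathcal C$, and the roots on which it vanishes are those in $\mathcal L$. So it lies in a chamber of $\Omega$.

(2) Let $\beta\in\theta$ and $k=\lambda(H_\beta)$. The subspace $X_{-\beta}^{k+1}N$ is stable under $\fl$ and killed by the $X_\gamma$ with $\gamma\in\Phi\setminus\Psi$, hence by $\fn$. It generates a proper submodule of $M$, so it is zero. Thus $\pm\beta$ are finite. It follows that $W_\theta$ preserves $\mathcal C$ and that all roots in $\langle\theta\rangle$ are finite.

Let $\beta\in\Phi\setminus\theta$. We claim that $-\beta$ is infinite. This is known if $\beta\in\Psi$. If $\beta\notin\Psi$ and $-\beta$ were finite, we would have $\beta\perp\Psi$, and $\lambda(H_\beta)\in\N$ by $\mathfrak{sl}_2$-theory, that is, $\beta\in\theta$.

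The subalgebra with roots $\R^-\setminus\langle\theta\rangle$ is generated by the simple $\fl_\theta$-modules with highest weights $-\beta$, for $\beta\in\Phi\setminus\theta$. Their weights lie in the convex hulls of the orbits $W_\theta(-\beta)$, hence in $\mathcal C$. This proves the formula for $\R^\infty$. Finally, $\U(\fl_\theta)N$ has support $\Lambda+Q_\fl$, and it generates $M$ under root vectors with roots in $\R^-\setminus\langle\theta\rangle$. Together with Lemma \ref{roots}(1) this gives $\Supp M$.

(3) By the proof of (1), the parabolic subalgebras in question correspond to the chambers of $\Omega$. If the hyperplane of a root $\beta\notin\mathcal L$ meets $\Omega$, then $\beta$ takes both signs on $\Omega$. So $\pm\beta$ are finite, and $\beta\in\langle\theta\rangle$ by (2). The reflection $s_\beta$ then exchanges any two chambers adjacent along this hyperplane. As $\Omega$ is convex, $W_\theta$ is transitive on the chambers. For the last assertion, apply the operators $\tau_\beta$ with $\beta\in\theta$, which commute with $\fl'$.
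\end{proof}

\section{The ideals $I_\Sigma(P,\mu)$}

\subsection{Commuting bases}

A \emph{commuting basis} is a set of roots which is a $\Z$-basis of $Q$ and whose root vectors commute.

\begin{lemm}[Mathieu {\cite[\S 4]{Ma}}]\label{comm}
Let $\g$ be simple and let $\beta$ belong to a basis $\Phi$ of $\R$. There is a commuting basis made of positive roots in which $\beta$ occurs.
\end{lemm}
\begin{proof}
The sums of simple roots along the paths starting at $\beta$ in the Dynkin diagram form a $\Z$-basis of $Q$ made of such roots. Among all such bases choose one of maximal total height. If the sum of two of its elements were a root, we could replace one of them by that sum and increase the height.
\end{proof}

In particular, every semisimple $\g$ has a commuting basis $\Sigma=\{\gamma_1,\dots,\gamma_n\}$. Put $X_i=X_{\gamma_i}$ and let $h_1,\dots,h_n$ be the basis of $\h$ dual to $\Sigma$. By \eqref{ore}, the monomials in the $X_i$ form an Ore set. We indicate localization at this set by a subscript $\Sigma$.

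Let $\D\subset\U_\Sigma$ be the subalgebra generated by $\h$ and the $X_i^{\pm1}$. It is the algebra of differential operators on an $n$-dimensional torus, so it is simple with center $\C$. Let $\A$ be the centralizer of $\D$ in $\U_\Sigma$.

\begin{lemm}\label{split}
We have $(\U_\Sigma)_0=\A\otimes S(\h)$ and $\U_\Sigma=\A\otimes\D$. An element of $\U_0$ of degree at most $k$, viewed in $\A\otimes\C[h_1,\dots,h_n]$, has degree at most $3k$ in each $h_i$.
\end{lemm}
\begin{proof}
Let $\sigma_i$ be conjugation by $X_i$ on $(\U_\Sigma)_0$. We have
$$(\sigma_i-1)^m(u)=(\ad X_i)^m(u)\,X_i^{-m},\qquad\sigma_i(h_j)=h_j-\delta_{ij}.$$
So the $-\log\sigma_i$ are commuting locally nilpotent derivations. They send the central elements $h_j$ to $\delta_{ij}$, and their common kernel is $\A$. Taylor's formula \cite[4.7.5]{Di}, applied $n$ times, gives the first equality. The second follows because $\Sigma$ is a basis of $Q$. Finally, $\sigma_i-1$ is a difference operator in $h_i$, and $(\ad X_i)^4$ vanishes on $\g$. This gives the bound on the degree.
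\end{proof}

\subsection{Definition and first properties}

Let $P$ be a primitive ideal of $\U$ which contains no monomial in the $X_i$. By \cite[2.1.16]{MR}, the $X_i$ are regular modulo $P$, the left ideal $P_\Sigma=\U_\Sigma P$ is two-sided, and $P_\Sigma\cap\U=P$. Since $\D$ is central simple, $P_\Sigma=\fa_P\otimes\D$ for an ideal $\fa_P$ of $\A$. Thus
\begin{equation}\label{tensor}
\U/P\subset(\U/P)_\Sigma=(\A/\fa_P)\otimes\D .
\end{equation}
For $\mu\in\h^*$ let $\ev_\mu:\A\otimes S(\h)\to\A$ be evaluation at $\mu$. It is a homomorphism of algebras. An element $u\in\U_0$ acts as $\ev_\mu(u)$ on the vectors of weight $\mu$ in any $\U_\Sigma$-module.

\begin{defi}
We put $I_\Sigma(P,\mu)=\{u\in\U_0 : \ev_\mu(u)\in\fa_P\}$.
\end{defi}

\begin{prop}\label{first}
\hfill
\begin{enumerate}
\item Let $V$ be a weight module killed by $P$ on which the $X_i$ act injectively. Then $I_\Sigma(P,\mu)V_\mu=0$.
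\item We have $\Dim\U_0/I_\Sigma(P,\mu)\le\dim\Or_P-2n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The module $V$ embeds in $V_\Sigma$, which is killed by the two-sided ideal $P_\Sigma$.

(2) Localization at commuting, locally ad-nilpotent regular elements preserves $\Dim$ \cite[4.9]{KL}, and tensoring with $\D$ adds $2n$ to it. So \eqref{tensor} gives $\Dim\A/\fa_P=\dim\Or_P-2n$. The algebra $\U_0/I_\Sigma(P,\mu)$ embeds in $\A/\fa_P$.
\end{proof}

\section{Classification of the primitive ideals of $\U_0$}

In view of Proposition \ref{ind}, the heart of the problem is the case of dense modules. We shall prove three theorems about them and then assemble the classification.

\begin{main}\label{thmA}
Let $M$ be a dense simple weight module with annihilator $P$. Then $I_\mu(M)=I_\Sigma(P,\mu)$ for every $\mu\in\Supp M$ and every commuting basis $\Sigma$. In particular, two dense simple modules are equivalent if and only if they have the same annihilator and the same support.
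\end{main}

\begin{main}\label{thmB}
Let $\g$ be simple and let $P$ be a primitive ideal of infinite codimension.
\begin{enumerate}
\item Assume $\dim\Or_P>2n$. For every $\xi\in\h^*/Q$ there is a dense simple module $M$ with annihilator $P$ and support $\xi$. It satisfies $d(M)=\dim\Or_P-2n$.
\item Assume $\dim\Or_P=2n$. Every dense simple module with annihilator $P$ is cuspidal.
\end{enumerate}
\end{main}

\begin{main}\label{thmC}
Let $\g$ be simple.
\begin{enumerate}
\item Let $M$ and $M'$ be simple weight modules with a common weight $\mu$, and assume that $M$ is dense. Then $I_\mu(M)\subset I_\mu(M')$ if and only if $\Ann M\subset\Ann M'$.
\item If $P$ is primitive and $\dim\Or_P>2n$, then for every $\mu\in\h^*$ the radical of $(P\cap\U_0)+\U_0\fm_\mu$ is a primitive ideal.
\end{enumerate}
\end{main}

\subsection{Proof of Theorem A}

For $\nu\in\Supp M$ put $V^\nu=\U/J_\nu(M)$, and let $v_\nu$ be the class of $1$. By Lemma \ref{roots}, all root vectors act injectively on $V^\nu$. So $V^\nu$ embeds in $V^\nu_\Sigma$, and $P$ contains no monomial in the $X_i$. The annihilator of $V^\nu$ is $P$. Hence the annihilator of $V^\nu_\Sigma$ in $\U_\Sigma$ is $P_\Sigma$, and its annihilator in $\A$ is $\fa_P$.

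\begin{lemm}\label{key}
If $a\in\A$ and $av_\mu=0$, then $a\in\fa_P$.
\end{lemm}
\begin{proof}
For $b\in\U_\gamma$ we have $J_{\nu+\gamma}(M)b\subset J_\nu(M)$. So there is a homomorphism
$$\rho_b:V^{\nu+\gamma}_\Sigma\to V^\nu_\Sigma,\qquad v_{\nu+\gamma}\mapsto bv_\nu .$$
For $b=X_i$ it is injective, by Lemma \ref{roots}(4) and the exactness of localization. As $a$ commutes with the invertible element $X_i$, we obtain
$$av_{\nu+\gamma_i}=0\iff aX_iv_\nu=0\iff av_\nu=0 .$$
Since $\Sigma$ generates $Q$, it follows that $av_\nu=0$ for all $\nu\in\Supp M$. For any $b\in\U_\gamma$ we now get $abv_\mu=\rho_b(av_{\mu+\gamma})=0$. So $a$ kills $V^\mu$. It commutes with the $X_i^{-1}$, so it kills $V^\mu_\Sigma$ as well.
\end{proof}

An element $u\in\U_0$ lies in $I_\mu(M)$ if and only if $uv_\mu=\ev_\mu(u)v_\mu$ is zero. By the lemma, this means that $\ev_\mu(u)\in\fa_P$. Theorem \ref{thmA} is proved. \qed

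\medskip
We draw two consequences for arbitrary simple weight modules.

\begin{coro}\label{triple}
Let $M=L(\fp,N)$ with $N$ dense, and put $\eta=\Supp N$ and $P=\Ann_{\U(\fl')}N$. The equivalence class of $M$ depends only on $(\fp,\eta,P)$, and
$$d(M)=d(N)\le\dim\Or_P-2\rk\fl'.$$
\end{coro}
\begin{proof}
Let $\pi:\U_0\to\U(\fl)_0$ be the projection along $\U_0\cap\U\fn$. It is a surjective homomorphism. For $\lambda\in\eta$ we have $M_\lambda=N_\lambda$, and $\U_0$ acts on this space through $\pi$. The center of $\fl$ acts on $N$ by the restriction of $\lambda$, so $N$ is a dense simple $\fl'$-module. Now apply Theorem \ref{thmA} and Proposition \ref{first}(2) to $\fl'$, and then Lemmas \ref{move} and \ref{dM} to $M$.
\end{proof}

\begin{coro}\label{finite}
Let $\chi$ be a character of the center $Z(\g)$ of $\U$, and let $\mu\in\h^*$. Only finitely many prime ideals of $\U_0$ contain $\ker\chi$ and $\fm_\mu$, and all of them are primitive.
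\end{coro}
\begin{proof}
Consider a module $L(\fp,N)$ with $N$ dense, which has central character $\chi$ and has $\mu$ as a weight. There are finitely many choices for $\fp$. Since $Z(\fl)$ is finite over $\pi(Z(\g))$, there are finitely many choices for the central character of $N$, hence for its annihilator. This central character gives the restriction of $\Supp N$ to the center of $\fl$. Two elements of $\mu+Q$ with the same restriction differ by an element of $Q_\fl$, so $\Supp N$ is determined too.

By Corollary \ref{triple}, only finitely many primitive ideals contain $\ker\chi$ and $\fm_\mu$. A prime ideal containing them is an intersection of some of these primitive ideals, so it is one of them.
\end{proof}

\subsection{Proof of Theorem B}

Let $\g$ be simple. In case (2), Corollary \ref{triple} gives $d(M)=0$ for a dense simple module $M$ with annihilator $P$. So the weight spaces of $M$ are finite dimensional. A root vector with nonzero kernel would act locally nilpotently by \eqref{ore}, and its root would be finite, contrary to Lemma \ref{roots}(3). Hence $M$ is cuspidal.

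For (1) we first produce a module with large $d(M)$, and then show that an induced module cannot reach this value.

\begin{lemm}\label{lower}
Let $P$ be a primitive ideal of infinite codimension and let $\xi\in\h^*/Q$. There is a simple weight module $M$ with $\Supp M\subset\xi$, $PM=0$ and $d(M)\ge\dim\Or_P-2n$.
\end{lemm}
\begin{proof}
Put $B=\U/P$ and $\delta=\dim\Or_P$. If a power of $X_\alpha$ were in $P$, then $X_\alpha$ and all its conjugates would vanish on $\Or_P$, which is absurd. So every root vector is regular in $B$.

Let $B^k$ be the standard filtration of $B$. It has $O(k^n)$ weights, each a sum of at most $k$ roots. Multiplication by the opposite root vectors embeds each weight space $B^k_\gamma$ in $B^{2k}_0$. Since $\dim B^k$ is eventually a polynomial of degree $\delta$, there is $c>0$ such that $\dim B^k_0\ge c\,k^{\delta-n}$ for large $k$.

Put $E_k=S(\h)B_0^k$ and choose a commuting basis. By Lemma \ref{split} and \eqref{tensor}, the elements of $B^k_0$ are polynomials in the $h_i$ with coefficients in $\A/\fa_P$, involving at most $(3k+1)^n$ monomials. Fix a monomial order. For some monomial, we can find at least $\dim B^k_0/(3k+1)^n$ elements of $B_0^k$ with this leading monomial and with linearly independent leading coefficients. Such elements are linearly independent over $S(\h)$. Hence there is $c'>0$ with
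$$\rk_{S(\h)}E_k\ge c'\,k^{\delta-2n}\qquad\text{for large }k.$$

The algebra $\bigoplus_kE_k/E_{k-1}$ is a quotient of $S(\h)\otimes\gr\U_0$. By generic freeness there is a nonzero $f\in S(\h)$ such that all the $E_k/E_{k-1}$ become projective after inverting $f$. As $\xi$ is Zariski dense, we can choose $\mu\in\xi$ with $f(\mu)\neq0$. The image of $B_0^k$ in $B_0/B_0\fm_\mu$ then has dimension $\rk_{S(\h)}E_k$ for every $k$. Therefore $\Dim B_0/B_0\fm_\mu\ge\delta-2n$.

By exactness, some prime quotient of $B_0/B_0\fm_\mu$ satisfies the same inequality. By Corollary \ref{finite} it is of the form $\U_0/I_\mu(M)$. Finally, $P\cap\U_0\subset I_\mu(M)$ implies $PM=0$ by Lemma \ref{move}.
\end{proof}

\begin{lemm}\label{closure}
Let $M=L(\fp,N)$ and $P'=\Ann_{\U(\fl')}N$. Then $\Or_{P'}\subset\fl'$ is contained in the closure of $\Or_{\Ann M}$.
\end{lemm}
\begin{proof}
The ideal $\Ann M$ is graded by the weights of the center of $\fl$. Let $u$ be a homogeneous element of it. If the weight of $u$ is nonzero, its symbol vanishes on $\fl$. Otherwise $u\in u'+\U\fn$ with $u'\in\U(\fl)$, and $u'$ kills $N$. The restriction to $\fl$ of the symbol of $u$ is then zero or the symbol of $u'$. In all cases the symbol of $u$ vanishes on $\Or_{P'}$.
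\end{proof}

The next lemma is where types $A$ and $C$ are singled out. We use the following result of Guillemin, Quillen and Sternberg \cite{GQS}: a semisimple subalgebra of $\mathfrak{gl}(V)$ which acts irreducibly on $V$ and contains an operator of rank one is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.

\begin{lemm}\label{orbit}
Let $\fl\neq\g$ be a Levi subalgebra and put $r=\rk\fl'$. Let $e\in\fl'$ be nilpotent, with a nonzero component in every simple ideal of $\fl'$. Let $\Or$ be a nilpotent orbit of $\g$ with $e\in\overline{\Or}$ and $\dim\Or>2n$. Then
$$\dim[\fl,e]-2r<\dim\Or-2n .$$
\end{lemm}
\begin{proof}
This is clear if $r=0$. Otherwise choose Levi subalgebras $\fl=\fl_r\subset\fl_{r+1}\subset\dots\subset\fl_n=\g$, where $\fl_{j+1}$ is obtained by adding a simple root $\beta_j$ adjacent to the Dynkin diagram of $\fl_j$. Then $e$ has a nonzero component in every simple ideal of every $\fl_j'$.

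Put $d_j=\dim[\fl_j,e]$. As an $\fl_j$-module, $\fl_{j+1}=\mathfrak u_j^*\oplus\fl_j\oplus\mathfrak u_j$, where $\mathfrak u_j$ is spanned by the new positive root vectors. So $d_{j+1}-d_j$ is twice the rank of $\ad e$ on $\mathfrak u_j$. Let $V_j\subset\mathfrak u_j$ be the simple $\fl_j$-module with lowest weight $\beta_j$. Its annihilator in $\fl_j'$ is the sum of the simple ideals that are not adjacent to $\beta_j$. Thus $e$ acts nontrivially on $V_j$, and we get
$$d_r-2r\le\dots\le d_{n-1}-2(n-1)\le d_n-2n\le\dim\Or-2n .$$

Suppose that all these are equalities. Then $e$ has rank one on $V_{n-1}$. Every simple ideal of $\fl_{n-1}'$ is adjacent to $\beta_{n-1}$, so $\fl_{n-1}'$ acts faithfully on $V_{n-1}$. It is therefore $\mathfrak{sl}(V_{n-1})$ or $\mathfrak{sp}(V_{n-1})$. In both algebras the orbit of a nilpotent operator of rank one has dimension twice the rank of the algebra. Hence $d_{n-1}=2(n-1)$ and $\dim\Or=2n$, a contradiction.
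\end{proof}

We can now prove Theorem \ref{thmB}(1). Take $M$ as in Lemma \ref{lower} and write $M=L(\fp,N)$ with $N$ dense. Put $P'=\Ann_{\U(\fl')}N$ and let $e\in\Or_{P'}$. No root vector of $\fl$ is nilpotent on $N$, so $P'\cap\U(\fs)$ has infinite codimension for every simple ideal $\fs$ of $\fl'$. Thus $e$ has a nonzero component in each of them. By Lemma \ref{closure} and the inclusion $P\subset\Ann M$, we have $e\in\overline{\Or_P}$.

If $\fl\neq\g$, then Corollary \ref{triple} and Lemma \ref{orbit} give $d(M)<\dim\Or_P-2n$, contrary to the choice of $M$. So $M$ is dense, and
$$\dim\Or_P-2n\le d(M)\le\dim\Or_{\Ann M}-2n .$$
By Theorem \ref{prim}(2) we conclude that $\Ann M=P$ and that both inequalities are equalities. \qed

\subsection{Proof of Theorem C}

(1) If $I_\mu(M)\subset I_\mu(M')$, then $\Ann M\subset\Ann M'$ by Lemma \ref{move}. Conversely, assume that $P=\Ann M$ kills $M'$. The point is that Theorem \ref{thmA} holds for every commuting basis, so we may choose one adapted to $M'$.

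Suppose first that $M'$ is infinite dimensional. In Proposition \ref{ind}(2) we then have $\theta\neq\Phi$. By Lemma \ref{comm}, applied to $-\Phi$, there is a commuting basis $\Sigma$ made of roots that are infinite for $M'$. By Lemma \ref{roots}(2), Proposition \ref{first}(1) applies to $V=\U/J_\mu(M')$. This gives $I_\mu(M)=I_\Sigma(P,\mu)\subset I_\mu(M')$.

Suppose now that $M'$ is finite dimensional, and let $\Delta$ be a Verma module which maps onto it. Its highest weight is dominant and regular, so $\Delta/P\Delta$ has annihilator $P$ \cite{BG,Jo79}. In particular it is infinite dimensional. Let $V$ be an infinite dimensional quotient of $\Delta/P\Delta$ of minimal length, and let $V'$ be a simple submodule of $V$. Every nonzero submodule of $V$ has finite codimension. Hence $V'$ is infinite dimensional and lies in every nonzero submodule.

Choose $\Sigma$ among the roots that are infinite for $V'$. The $X_i$-torsion of $V$ is a submodule. It does not contain $V'$, whose weight spaces are finite dimensional, so it is zero. By Proposition \ref{first}(1), the ideal $I_\mu(M)=I_\Sigma(P,\mu)$ kills $V_\mu$, and hence its quotient $M'_\mu$.

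(2) Let $M$ be dense with annihilator $P$ and support $\mu+Q$ (Theorem \ref{thmB}). Then $I_\mu(M)$ contains $(P\cap\U_0)+\U_0\fm_\mu$. By Corollary \ref{finite} and Lemma \ref{move}, every prime ideal containing the latter ideal is of the form $I_\mu(M')$ with $PM'=0$. By (1) it contains $I_\mu(M)$. \qed

\subsection{Classification theorem}

\begin{defi}\label{datum}
A \emph{datum} is a triple $(\fp,\eta,P)$, where $\fp=\fl\oplus\fn$ is a parabolic subalgebra, $\eta\in\h^*/Q_\fl$, and $P$ is a primitive ideal of $\U(\fl')$, subject to the following requirement. For a simple ideal $\fs$ of $\fl'$, put $P_\fs=P\cap\U(\fs)$ and let $\eta_\fs$ be the restriction of $\eta$ to $\h\cap\fs$. Then for each $\fs$, either
\begin{enumerate}
\item $\dim\Or_{P_\fs}>2\rk\fs$, or
\item some cuspidal $\fs$-module has annihilator $P_\fs$ and support $\eta_\fs$.
\end{enumerate}
Fix once and for all a positive system $\R_0^+$. The datum is \emph{standard} if $\theta(\fp,\eta)\subset\R_0^+$.
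\end{defi}

The first alternative puts no condition on $\eta_\fs$. In the second, $\fs$ is of type $A$ or $C$, and the possibilities are given by Mathieu's classification \cite{Ma}.

\begin{lemm}\label{product}
A triple $(\fp,\eta,P)$ is a datum if and only if there is a dense simple $\fl$-module $N$ with support $\eta$ and with $\Ann_{\U(\fl')}N=P$. In this case $d(N)=\dim\Or_P-2\rk\fl'$.
\end{lemm}
\begin{proof}
Given a datum, Theorem \ref{thmB} provides for each $\fs$ a dense simple module $N_\fs$ with annihilator $P_\fs$ and support $\eta_\fs$. By Theorems \ref{thmA} and \ref{thmB}, $d(N_\fs)=\dim\Or_{P_\fs}-2\rk\fs$. Let $N$ be the external tensor product of the $N_\fs$, on which the center of $\fl$ acts through $\eta$. It has the required properties, and $d(N)$ is the sum of the $d(N_\fs)$. By Theorem \ref{thmA}, every other choice of $N$ has the same $d(N)$.

Conversely, let $N$ be given, and fix $\lambda\in\eta$ and $\fs$. The algebra $\U(\fs)_0$ is a tensor factor of $\U(\fl')_0$, so the annihilator of $N_\lambda$ in $\U(\fs)_0$ is prime. By Corollary \ref{finite} it equals $I_{\lambda'}(N')$ for a simple weight $\fs$-module $N'$, where $\lambda'$ is the restriction of $\lambda$. Apply Lemma \ref{move} to $N$ and to $N'$. For $u\in\U(\fs)$ and $\gamma$ in the root lattice of $\fs$, it shows that
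$$uN_{\lambda+\gamma}=0\iff uN'_{\lambda'+\gamma}=0 .$$
Taking $u=1$, we see that $N'$ has support $\eta_\fs$. The spaces $N_{\lambda+\gamma}$ generate $N$ under the other simple ideals of $\fl'$, so $\Ann N'=P_\fs$. By Theorem \ref{thmB}(2), one of the two alternatives holds.
\end{proof}

For a datum $(\fp,\eta,P)$ and $\mu\in\Supp(\fp,\eta)$ we put
$$I(\fp,\eta,P;\mu)=I_\mu\bigl(L(\fp,N)\bigr),$$
with $N$ as in the lemma. By Corollary \ref{triple} this does not depend on $N$.

\begin{theo}\label{class}
Let $\g$ be a semisimple Lie algebra.
\begin{enumerate}
\item The primitive ideals of $\U_0$ are the ideals $I(\fp,\eta,P;\mu)$, where $(\fp,\eta,P)$ is a standard datum and $\mu\in\Supp(\fp,\eta)$. These ideals are pairwise distinct.
\item We have $\Dim\U_0/I(\fp,\eta,P;\mu)=\dim\Or_P-2\rk\fl'$.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{ind} and Lemma \ref{product}, every simple weight module $M$ arises from a datum $(\fp,\eta,P)$, and $\Supp M=\Supp(\fp,\eta)$. The data from which it arises are the $(w\fp,w\eta,P)$ with $w\in W_\theta$, where $\theta=\theta(\fp,\eta)$. We have $\theta(w\fp,w\eta)=w\theta$, and exactly one $w\in W_\theta$ satisfies $w\theta\subset\R_0^+$. So $M$ has exactly one standard datum.

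Modules with the same standard datum are equivalent by Corollary \ref{triple}. Conversely, the equivalence class of $M$ determines $\Supp M$ and $\R^\infty$. It therefore determines the possible $\fp$, and for each of them the coset $\eta$, on which a linear form defining $\fp$ is maximal. It also determines
$$P=\U(\fl')\cap\bigcap_{\lambda\in\eta}J_\lambda(M).$$
Hence the equivalence classes correspond bijectively to the standard data. This proves (1). Part (2) follows from Corollary \ref{triple} and Lemma \ref{product}.
\end{proof}

\begin{rema}
The ideals of finite codimension are those for which the second alternative of Definition \ref{datum} holds for every $\fs$. This part of the list is the classification of Fernando and Mathieu. Theorem \ref{thmC} describes the primitive ideals which contain one with $\fp=\g$. We do not determine the remaining inclusions.
\end{rema}

\section{Structure of the primitive quotients}

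\subsection{The Dixmier--Moeglin equivalence}

A prime ideal $I$ of $\U_0$ is \emph{rational} if the Goldie quotient ring $\Frac(\U_0/I)$ has center $\C$. It is \emph{locally closed} if it is not the intersection of the primes that contain it strictly.

\begin{coro}
For a prime ideal $I$ of $\U_0$ the following conditions are equivalent:
\begin{enumerate}
\item $I$ is locally closed,
\item $I$ is primitive,
\item $I$ is rational,
\item $Z(\g)$ and $\h$ map to scalars in $\U_0/I$.
\end{enumerate}
\end{coro}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold in any noetherian algebra satisfying the Nullstellensatz, and $(3)\Rightarrow(4)$ is clear. Under (4), only finitely many primes contain $I$ by Corollary \ref{finite}, which gives (1).
\end{proof}

\subsection{Goldie ranks}

\begin{theo}
Let $M$ be a dense simple weight module with annihilator $P$, let $\mu\in\Supp M$, and put $R=\U_0/I_\mu(M)$. Then
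$$\Frac R\cong\Frac(\A/\fa_P),\qquad\Frac(\U/P)\cong\Frac(R\otimes\D).$$
In particular, $\Frac R$ depends only on $P$, and $R$ has the same Goldie rank as $\U/P$.
\end{theo}
\begin{proof}
We keep the notation of the proof of Theorem \ref{thmA}, and we view $R$ as a subalgebra of $\A/\fa_P$ through $\ev_\mu$. Every nonzero $\U$-submodule of $V^\mu_\Sigma$ meets $V^\mu$. Applying this to the $X_\alpha$-torsion, we see that all root vectors act injectively on $V^\mu_\Sigma$.

Let $a\in\A\setminus\fa_P$. Write $a=s^{-1}u$, where $u\in\U$ and $s$ is a monomial in the $X_i$. Let $s'$ be a product of the opposite root vectors, so that $t=s's\in\U_0$. Then $ta=s'u$ lies in $\U_0$, so the class of $\ev_\mu(t)a$ lies in $R$. This class is nonzero, because $\ev_\mu(t)av_\mu=tav_\mu$ and $av_\mu\neq0$ by Lemma \ref{key}.

Thus $R$ is an essential left $R$-submodule of $\A/\fa_P$. As $R$ is prime noetherian, $\A/\fa_P$ embeds over $R$ in the maximal left quotient ring of $R$, which is $\Frac R$ \cite[\S 13]{La}. This gives the first isomorphism.

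Write $\Frac R=\mathrm{Mat}_r(K)$ with $K$ a division algebra. By \eqref{tensor},
$$R\otimes\D\ \subset\ (\U/P)_\Sigma\ \subset\ \mathrm{Mat}_r(K\otimes\D).$$
The last ring is an Ore localization of the first, and $K\otimes\D$ is a noetherian domain. So all three rings are orders in $\mathrm{Mat}_r(\Frac(K\otimes\D))$.
\end{proof}

\begin{rema}
If $M$ is cuspidal, then $R=\mathrm{End}_\C(M_\mu)$. The theorem then reduces to the known fact that the weight multiplicity of $M$ is the Goldie rank of $\U/P$.
\end{rema}

\appendix

\section{Case $\g=A_2$}

We list the equivalence classes of simple weight $\mathfrak{sl}_3$-modules with support in $Q$ and with the central character of the trivial module. There are four primitive ideals with this central character: the minimal one $P_0$, with $\dim\Or_{P_0}=6$, two ideals $P_1$ and $P_2$ with orbit of dimension $4$, and the augmentation ideal. We sort the data by their Levi subalgebra.

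If $\fl=\h$, there are $6$ Borel subalgebras, and $6$ highest weights $w\cdot0$ for each. The set $\theta$ has $2$, $1$ and $0$ elements for $6$, $24$ and $6$ of these pairs respectively. This gives $1+12+6=19$ classes.

If $\fl'\cong\mathfrak{sl}_2$, with simple root $\alpha$, then $N$ has the central character of a highest weight $\fl$-module with some highest weight $\lambda=w\cdot0$. Since $\eta\subset Q$, we get $\eta=\lambda+\Z\alpha$. Then $X_{-\alpha}X_\alpha$ vanishes on $N_\lambda$, so $N$ cannot be cuspidal. There is no class of this kind.

If $\fl=\g$, the ideal $P_0$ gives exactly one class, by Theorems \ref{thmA} and \ref{thmB}. Suppose that $M$ were dense with support $Q$ and annihilator $P_1$ or $P_2$. Then $I_0(M)$ would be a primitive ideal of finite codimension, hence maximal. By Theorem \ref{thmC} it would equal $I_0(\C)$, which is absurd.

So there are $20$ classes. Among the $19$ highest weight modules, only the trivial one has $0$ as a weight. Hence exactly two primitive ideals of $\U_0$ have the trivial central character and contain $\h$. One has codimension $1$. The other is contained in it, and its quotient is a domain of Gelfand--Kirillov dimension $2$.

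\end{document}
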